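\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Tfree}{Theorem~\ref{thm:free}}
\newtheorem*{Tfixed}{Theorem~\ref{thm:fixed}}
\newtheorem*{Tclosure}{Theorem~\ref{thm:closure}}
\newtheorem*{Tconway}{Theorem~\ref{thm:conway}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remark}{Remark}
\def\T{{\mathcal T}}
\def\S{{\mathcal S}}
\def\E{{\mathcal E}}
\def\lk{\ell k}

\begin{document}
\title{Exotic solutions of the Mu transpososome tangle equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Difference topology experiments on the Mu transpososome give three equations
for an unknown 3-string tangle. Darcy, Luecke and Vazquez proved that any
solution other than the one proposed by Pathania, Jayaram and Harshey has at
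least 8 crossings up to free isotopy, and at least 10 crossings with endpoints
fixed if it satisfies a fourth equation. We raise these bounds to 10 and 12,
and we do not use the fourth equation. We also prove a uniqueness theorem with
no assumption on the complexity of the tangle: a solution is the proposed one
if and only if its closure is the $(2,2,2)$ pretzel link.
\end{abstract}

\maketitle

In \cite{PJH}, Pathania, Jayaram and Harshey proposed a shape for the three DNA
segments held by the Mu transpososome. If the protein is modeled by a ball and
the bound DNA by a 3-string tangle $\T$, their three \emph{in cis} deletion
experiments become three equations for $\T$. A tangle satisfying these is a
\emph{solution tangle}. The proposed shape, the \emph{PJH tangle}, is a
solution, and we call any other solution \emph{exotic}.

Darcy, Luecke and Vazquez \cite{DLV} constructed infinitely many exotic
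solutions and showed that every exotic solution is complicated. It is not
rational or split, it has no parallel strands, and it has at least 8 crossings
up to free isotopy. If it also satisfies the equation of the \emph{in trans}
deletion experiment, then it has at least 10 crossings with its endpoints
fixed. A computer search for small solutions is described in \cite{D+}, a
4-string version of the problem in \cite{KD}, and crossing bounds for general
essential tangles in \cite{NS}. We know of no improvement of the bounds of
\cite{DLV}.

In section 1 we recall the equations. In section 2 we show that the double
branched cover of an exotic solution is the exterior of a Brunnian
$\theta$-curve. Chan Palomo and Taylor \cite{CT} proved that such an exterior
has no essential annulus, provided it is atoroidal. We remove this proviso for
the annuli that matter here, and obtain the following extension of the
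uniqueness of the rational solution.

\begin{Tconway}
Let $\T$ be a solution tangle. Suppose $\T$ can be made rational or split by
repeatedly cutting off 2-string tangles along Conway disks. Then $\T$ is the
PJH tangle.
\end{Tconway}

One would like uniqueness with no restriction on $\T$ at all. An example in
\cite{DLV} shows that this fails even when all three \emph{in cis} and all
three possible \emph{in trans} deletion products are known. In section 3 we
show that one further link does suffice. The \emph{closure} of $\T$ is the
3-component link obtained by joining the two ends of each string.

\begin{Tclosure}
A solution tangle is the PJH tangle if and only if its closure is the
$(2,2,2)$ pretzel link, up to mirror image.
\end{Tclosure}

In sections 4 and 5 we apply section 2 to diagrams and improve both crossing
bounds. Neither result uses the \emph{in trans} equation.

\begin{Tfree}
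If a solution tangle can be freely isotoped to have at most 9 crossings, then
it is the PJH tangle.
\end{Tfree}

\begin{Tfixed}
If a solution tangle has a diagram with at most 11 crossings, then it is the
PJH tangle.
\end{Tfixed}

The framing of \cite{PJH} differs from ours by one half twist. In that framing
the PJH tangle has 5 crossings, and Theorem~\ref{thm:fixed} says that every
other solution has at least 11. We have not determined the least crossing
number of an exotic solution, and we do not claim that 10 and 12 are optimal.
Theorem~\ref{thm:closure} is independent of the preprint \cite{CT}. The other
three theorems use its main result, stated below as Theorem~\ref{thm:quoted}(2).

\section{The tangle equations}

We use the normal form of \cite[section 2]{DLV}, to which we refer for the
biology. Let $B$ be a 3-ball. Its equator, the \emph{tangle circle}, is divided
into six consecutive arcs $c_1,x_{12},c_2,x_{23},c_3,x_{31}$. A \emph{3-string
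tangle} is a union of three disjoint properly embedded arcs in $B$ which end at
the six division points. Tangles are equal if they are isotopic rel
$\partial B$, and \emph{freely isotopic} if the isotopy may move $\partial B$.
A tangle is \emph{rational} if it is freely isotopic to one with no crossings.
It is \emph{split} if a properly embedded disk separates one string from the
other two. We write $\T\cup c_i$ for the 2-string tangle obtained by adding
$c_i$ to $\T$ and pushing it into the interior of $B$.

\begin{defn}
A \emph{solution tangle} is a tangle $\T=s_{12}\cup s_{23}\cup s_{31}$, where
$s_{ij}$ has the same endpoints as $x_{ij}$, such that $\T\cup c_i$ is the
$-1/4$ tangle for $i=1,2,3$.
\end{defn}

The equation says that the strings of $\T\cup c_i$ are the edges of an
unknotted band, with four half twists of a specified hand, whose ends are $c_j$
and $c_k$. Here $\{i,j,k\}=\{1,2,3\}$. The PJH tangle consists of the edges of
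a Y-shaped ribbon with ends $c_1,c_2,c_3$ and one full twist in each arm.

Let $\T$ be a solution tangle. Then $\T\cup c_1\cup c_2\cup c_3$ is an unknot.
We orient it, and this orients the strings. The closure of $\T$ is the link $L$
with components $s_{ij}\cup x_{ij}$. Closing $\T\cup c_i$ by $x_{jk}$ and the
arc $x_{ij}\cup c_i\cup x_{ki}$ gives a $(2,4)$ torus link $L_i$. In particular
both components of $L_i$ are unknotted, and hence so is each component of $L$.

\begin{thm}[{\cite{DLV}}]\label{thm:DLV}
Let $\T$ be a solution tangle.
\begin{enumerate}
\item Any two components of $L$ have linking number $-1$.
\item If $\T$ is rational, then it is the PJH tangle.
\end{enumerate}
\end{thm}

These are Lemma 2.2 and part of Corollary 3.20 in the arXiv version of
\cite{DLV}.

\section{Solution $\theta$-curves}

\subsection{The double branched cover}

It is convenient to forget the framing.

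\begin{defn}
Let $\E$ be the set of non-rational 3-string tangles $\T$ with the following
property. There are disjoint arcs $c_1,c_2,c_3$ in $\partial B$, not
necessarily on the tangle circle, which join the endpoints in pairs, such that
$\T\cup c_1\cup c_2\cup c_3$ is an unknot and each $\T\cup c_i$ is rational.
\end{defn}

The set $\E$ is closed under free isotopy. By Theorem~\ref{thm:DLV}(2) it
contains every exotic solution.

Write $\Sigma(\cdot)$ for the double branched cover. We use two standard facts.
A tangle is rational if and only if its double branched cover is a handlebody
(a consequence of the equivariant loop theorem \cite{MY}; see \cite{L} for two
strings). A link whose double branched cover is $S^3$ is the unknot \cite{W}.

A $\theta$-curve in $S^3$ is \emph{Brunnian} if its three cycles are unknotted
but it does not lie on a 2-sphere. If $M$ is the exterior of a $\theta$-curve,
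let $J_1,J_2,J_3\subset\partial M$ be the meridians of its edges. Attaching a
2-handle along $J_i$ gives the exterior $M[J_i]$ of a cycle. Note that $M$ is
irreducible.

\begin{thm}\label{thm:quoted}
Let $M$ be the exterior of a Brunnian $\theta$-curve.
\begin{enumerate}
\item \textup{(\cite{T}, see also \cite{OT})} $\partial M$ is incompressible.
\item \textup{(\cite[Theorem 1.1]{CT})} If $M$ contains no incompressible
torus, then it contains no essential annulus.
\end{enumerate}
\end{thm}

The next lemma is an instance of the Montesinos trick \cite{M}. For related
covers of $\theta$-curves see \cite{CM}.

\begin{lemma}\label{lem:cover}
Let $\T\in\E$. Then $M=\Sigma(\T)$ is the exterior of a Brunnian
$\theta$-curve, and $M[J_i]=\Sigma(\T\cup c_i)$. The tangle $\T$ is not split
and has no local knots. No properly embedded disk meets $\T$ once and has three
endpoints on each side.
\end{lemma}

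\begin{proof}
Place $B$ in $S^3$ and push the $c_i$ into the complementary ball. That ball is
a regular neighborhood of a tripod with one foot on each $c_i$. The double
cover of $S^3$ branched over the unknot $\T\cup c_1\cup c_2\cup c_3$ is $S^3$.
The tripod lifts to a $\theta$-curve with exterior $M$, and capping with $c_i$
lifts to attaching a 2-handle along $J_i$. So each $M[J_i]$ is a solid torus,
and the cycles are unknotted. Since $\T$ is not rational, $M$ is not a
handlebody. Hence the $\theta$-curve is Brunnian.

A splitting disk, or a disk as in the last statement, would lift to a
compression of $\partial M$. A local knot would be a summand of an unknot.
\end{proof}

\subsection{Removing tori}

We need two more results.

\begin{thm}[{\cite[Theorem 1.1]{Ni}}]\label{thm:Ni}
Let $P$ be a compact surface and $K$ a knot in $P\times I$. Suppose a
nontrivial surgery on $K$ gives a pair homeomorphic to
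$(P\times I,\partial P\times I)$. Then $K$ has a projection to $P$ with at most
one crossing. If a minimal projection has one crossing, the surgery slope is
its blackboard framing.
\end{thm}

\begin{thm}[{\cite{H}}]\label{thm:H}
In a compact orientable irreducible 3-manifold bounded by a torus, only
finitely many slopes are boundary slopes of incompressible,
$\partial$-incompressible surfaces.
\end{thm}

Let $\Theta$ be a Brunnian $\theta$-curve with exterior $M$. Let $h(M)$ be the
largest number of disjoint, pairwise non-parallel, incompressible tori in $M$.
An incompressible torus bounds a submanifold $Y\subset\operatorname{int}M$.
Since $Y$ is not a solid torus, $V=S^3-\operatorname{int}Y$ is one. Let $\mu$
be a meridian of $V$ and $\lambda$ a longitude. As in Fox's re-embedding
construction \cite{F}, replace $Y$ by a solid torus $Y_n$ with meridian
$\lambda+n\mu$. Then $V\cup Y_n=S^3$, and $\Theta\subset V$ becomes a
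$\theta$-curve $\Theta_n$ with exterior $M_n$.

\begin{lemma}\label{lem:untie}
For all but finitely many $n$, $\Theta_n$ is Brunnian and $h(M_n)<h(M)$.
\end{lemma}

\begin{proof}
Put $N=M-\operatorname{int}Y$. The torus $\partial Y$ compresses in the solid
torus $M[J_i]$, and does so outside $Y$. Thus $\mu$ bounds a disk in
$M[J_i]-\operatorname{int}Y$. The union of a neighborhood of this disk with
either $Y$ or $Y_n$ is a ball. Hence $M_n[J_i]\cong M[J_i]$, and the cycles of
$\Theta_n$ are unknotted. Also the core of $Y_n$ is homotopic to $\mu$, so it
is null-homotopic in each $M_n[J_i]$.

Suppose $\Theta_n$ is planar for infinitely many $n$. For each of these,
$M_n=P\times I$, where $P$ is a pair of pants and $\partial P\times I$ is a
neighborhood of $J_1\cup J_2\cup J_3$. Fix one such $n$ and let $K$ be the core
of $Y_n$. Infinitely many surgeries on $K$ give the product again. As $P$ is
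planar, $P\times I$ lies in $\mathbb R^3$, and the blackboard framing of a
projection with one crossing is $\pm1$. So by Theorem~\ref{thm:Ni}, $K$ is
isotopic to a simple curve in $P$. It is not parallel to any $J_j$, since $J_j$
generates $\pi_1(M_n[J_i])$ for $i\ne j$. Thus $K$ lies in a ball, and
$\partial M$ compresses in $N$. This contradicts Theorem~\ref{thm:quoted}(1).

Now glue a second copy of $M$ to $N$ along $\partial M$, and apply
Theorem~\ref{thm:H} to the result. For all but finitely many $n$, no
incompressible, $\partial$-incompressible surface in $N$ has its boundary on
$\partial Y$ with slope $\lambda+n\mu$. For such $n$, take $h(M_n)$ disjoint
non-parallel incompressible tori in $M_n$, and isotope them to meet the core of
$Y_n$ minimally. They must miss the core, so we may take them in $N$. They are
incompressible in $M$. None is parallel to $\partial Y$, which compresses in
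$M_n$. No two are parallel in $M$, since the product between them could not
contain $Y$. Together with $\partial Y$ they show that $h(M)>h(M_n)$.
\end{proof}

\begin{lemma}\label{lem:cable}
Let $M$ be the exterior of a Brunnian $\theta$-curve. Let $Z\subset M$ be a
solid torus which meets $\partial M$ in an annulus whose core $\alpha$ is
essential in $\partial M$. Then $\alpha$ winds exactly once around $Z$.
\end{lemma}

\begin{proof}
Say $\alpha$ winds $q\ge0$ times. Since $\partial M$ is incompressible,
$q\neq0$. Suppose $q\ge2$, and choose such an example with $h(M)$ least. The
frontier $A$ of $Z$ is an incompressible annulus. It is not boundary parallel,
because $q\ge2$ and the other side of $A$ has boundary of genus two. By
Theorem~\ref{thm:quoted}(2), $M$ contains an incompressible torus $\partial Y$.
Isotope it to meet $A$ minimally, so that all curves of intersection are
essential in both surfaces. Take $n$ large, as in Lemma~\ref{lem:untie}.

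If $\partial Y$ misses $A$, then $Y$ misses $Z$. So $Z\subset M_n$ is an
example with smaller $h$, a contradiction.

Otherwise a subannulus $A'$ of $A$ runs outside $Y$ from $\partial M$ to a
curve $r\subset\partial Y$. The transverse surfaces $\partial Y$ and
$\partial Z$ give $r$ the same framing. On $\partial Z$ the curve $r$ is a
$(p,q)$ curve with $p$ prime to $q\ge2$, so this framing is $pq\ne0$. The
framing which $\partial Y$ gives to $\mu$ is $0$. Hence $r\neq\mu$, and for
large $n$ the curve $r$ winds at least twice around $Y_n$. The union of $Y_n$
with a neighborhood of $A'$ is then an example in $M_n$, again a contradiction.
\end{proof}

\subsection{Conway disks}

A \emph{Conway disk} for a 3-string tangle $\T$ is a properly embedded disk
which meets $\T$ transversely in two points, and whose boundary separates two
endpoints from the other four. It cuts $\T$ into a 2-string tangle $\S$ and a
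3-string tangle $\T'$. We say that $\T'$ is obtained by \emph{cutting off}
$\S$. Call $\S$ a \emph{product} if it is homeomorphic to
$(\text{disk},\text{two points})\times I$ with the Conway disk at one end. In
that case $\T$ is freely isotopic to $\T'$.

\begin{prop}\label{prop:conway}
Let $\T\in\E$ be cut into $\S$ and $\T'$ by a Conway disk. Then $\T'\in\E$. If
$\S$ is rational, then it is a product.
\end{prop}

\begin{proof}
The submanifold $Z=\Sigma(\S)$ of $M=\Sigma(\T)$ is bounded by a torus. It
meets $\partial M$ in an annulus whose core $\alpha$ is nonseparating in
$\partial M$. If $\S$ is rational, then $Z$ is a solid torus, and $\alpha$ is a
longitude by Lemma~\ref{lem:cable}. This says that $\S$ is a product, and so
$\T'\in\E$.

If $\S$ is not rational, then $Z$ is a nontrivial knot exterior. Let $Y$ be a
copy of $Z$ pushed into the interior of $M$. If $\partial Y$ compressed in $M$,
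then $Y$ would lie in a ball and $\alpha$ would be null-homotopic, which it is
not. So Lemma~\ref{lem:untie} applies, and we choose $n$ with $\Theta_n$
Brunnian. We have $M_n=\Sigma(\T_n)$, where $\T_n$ is obtained from $\T$ by
replacing $\S$ with the rational tangle $\S_n$ whose cover has meridian
$\lambda+n\mu$ \cite{M}. The double cover branched over
$\T_n\cup c_1\cup c_2\cup c_3$ is $S^3$. Each $\Sigma(\T_n\cup c_i)=M_n[J_i]$
is a solid torus, and $M_n$ is not a handlebody. Hence $\T_n\in\E$. By the
first paragraph $\S_n$ is a product, so $\T'$ is freely isotopic to $\T_n$.
\end{proof}

\begin{thm}\label{thm:conway}
Let $\T$ be a solution tangle. Suppose $\T$ can be made rational or split by
repeatedly cutting off 2-string tangles along Conway disks. Then $\T$ is the
PJH tangle.
\end{thm}

\begin{proof}
If $\T$ were exotic, every tangle in the sequence would lie in $\E$ by
Proposition~\ref{prop:conway}. No member of $\E$ is rational or split.
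\end{proof}

\section{The closure determines the PJH tangle}

In the tangle model, the closure $L$ is the product of two successive
deletions on a substrate with one recombination site in each of its three
outer loops, if no further crossings are trapped. We make no claim about the
feasibility of this experiment. The link $L$ was used in \cite{DLV}, with a
volume computation, to distinguish one exotic solution from the PJH tangle. We
show that it always does so.

\begin{thm}\label{thm:closure}
A solution tangle is the PJH tangle if and only if its closure is the
$(2,2,2)$ pretzel link, up to mirror image.
\end{thm}

A Seifert surface may be disconnected but has no closed components. Let
$\chi(L)$ be the largest Euler characteristic of a Seifert surface for the
oriented link $L$. We use the following theorem of Hirasawa and Shimokawa
\cite[Theorem 1.6]{HS}; see also \cite{BIRS}. It builds on the work of
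Scharlemann and Thompson \cite{ST}, from which we also borrow the idea of
keeping a Seifert surface off a crossing circle.

\begin{thm}\label{thm:HS}
Let $L'$ be obtained from $L$ by coherent surgery along a band $\beta$. If
$\chi(L')>\chi(L)$, then $L$ has a Seifert surface of Euler characteristic
$\chi(L)$ which contains $\beta$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
The closure of the PJH tangle is the pretzel link. Conversely, suppose the
closure $L$ of a solution tangle $\T$ is that link.

Push the $x_{ij}$ into the ball $B_0$ complementary to $B$. There they cobound
a properly embedded hexagon $H$ with the $c_i$. Let $\beta_i$ be a thin band
with core $c_i$, transverse to $\partial B$. Surgery on $L$ along $\beta_i$
gives $L_i$. The twisted band bounded by $\T\cup c_i$, together with a strip
of $H$, is a Seifert annulus $A_i$ for $L_i$. It meets $\partial B$ in
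$c_j\cup c_k$. Let $D_1\subset\partial B$ be a small disk containing $c_1$, and
put $K=\partial D_1$. The linking numbers of $K$ with the components of $L$ are
$1,-1,0$ in some order.

\smallskip\noindent
{\bf Step 1.} \emph{$L$ bounds a pair of pants disjoint from $K$.}

The pretzel link bounds a pair of pants, and the boundary orientation makes
its three linking numbers equal. Reversing a component changes exactly two of
them. So by Theorem~\ref{thm:DLV}(1), our orientation of $L$ is this one up to
overall reversal.

We will use the following remark twice. If a component of a Seifert surface
has boundary $\Lambda$, then $\Lambda$ has linking number zero with every link
component not in $\Lambda$. Here it shows that every Seifert surface for $L$ is
connected. Thus $\chi(L)=-1<0\le\chi(L_1)$. By Theorem~\ref{thm:HS}, $L$ bounds
a pair of pants containing $\beta_1$. We may take $D_1$ so small that this
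surface misses $K$.

\smallskip\noindent
{\bf Step 2.} \emph{$L$ bounds a pair of pants which contains $\beta_2$ and is
disjoint from $K$.}

Take a thin annulus with core $K$ and two full twists, and let $K'\cup K''$ be
its oriented boundary. Put $L^*=L\cup K'\cup K''$ and
$L_2^*=L_2\cup K'\cup K''$. By Step 1, $\chi(L^*)\ge-1$. Since $A_2$ misses
$K$, $\chi(L_2^*)\ge0$.

Consider any Seifert surface for $L^*$. We have $|\lk(K',K'')|=2$, while $K''$
has linking number at most $1$ in absolute value with any sublink of $L$. By
the remark, $K'$ and $K''$ lie on one component of the surface. Their linking
numbers with each component of $L$ cancel, so by the remark again all of $L$
lies on one component. Hence the Euler characteristic is at most $-1$. Equality
holds only for the disjoint union of a pair of pants bounded by $L$ and an
annulus bounded by $K'\cup K''$.

Thus $\chi(L^*)=-1<\chi(L_2^*)$. By Theorem~\ref{thm:HS}, $L$ bounds a pair of
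pants $F$ which contains $\beta_2$ and misses $K'$. An isotopy supported near
$K$ makes $F$ miss $K$.

\smallskip\noindent
{\bf Step 3.} \emph{We may assume $F$ contains both $c_1$ and $c_2$.}

The intersection $F\cap D_1$ consists of circles and one arc, which joins the
two points of $L\cap D_1$. Each circle encloses both of these points or
neither. So its linking numbers with $L$ are $1,-1,0$ in some order, or are all
zero. An essential circle in $F$ is boundary parallel, and has linking numbers
$\pm(2,-1,-1)$ in some order. Therefore every circle is trivial both in
$D_1-L$ and in $F$.

Take a circle innermost in $D_1$. The disk it bounds in $F$ misses $\beta_2$,
since $\beta_2$ meets $\partial F$ and misses $D_1$. Replace this disk by the
one in $D_1$ and push it off $D_1$. Repeating, we remove all the circles. An
isotopy supported near $D_1$ and preserving $L$ now takes the arc to $c_1$.

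\smallskip\noindent
{\bf Step 4.} \emph{$\T$ is rational.}

The arc $\omega=c_1\cup x_{12}\cup c_2$ lies in both $F$ and $H$. The hexagon
$H$ collapses to $\omega$, so $B_0$, slightly enlarged, is a regular
neighborhood of $\omega$ in the pair $(S^3,L)$. Up to free isotopy we may
replace it by a thin neighborhood which meets $F$ in a hexagon. Cutting $F$
along $c_1\cup c_2$ gives a disk. So $F$ meets the complementary ball in a
second hexagon $Q$, and $\T$ consists of three sides of $Q$.

Thus $F$ has as spine a $\theta$-curve $\Theta_F$ with one vertex in each
hexagon. Its cycles are isotopic to the components of $L$, so they are
unknotted. The manifold $\Sigma(L)$ is the union of two copies of the exterior
of $\Theta_F$ along their boundaries. If $\Theta_F$ were Brunnian, then by
Theorem~\ref{thm:quoted}(1) $\Sigma(L)$ would contain an incompressible surface
of genus two. But $\Sigma(L)$ is a prism manifold, with finite fundamental
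group. Hence $\Theta_F$ is planar. So $Q$ is a ribbon neighborhood of an
unknotted tripod, and a free isotopy removes the twists from its arms.

By Theorem~\ref{thm:DLV}(2), $\T$ is the PJH tangle.
\end{proof}

\section{An exotic solution has at least 10 crossings up to free isotopy}

Diagrams are drawn in the disk bounded by the tangle circle. As in
\cite[section 4]{DLV}, we study the faces next to that circle.
Proposition~\ref{prop:conway} provides two new tools.

\begin{lemma}\label{lem:tools}
Let $D$ be a diagram of $\T\in\E$ with $n$ crossings.
\begin{enumerate}
\item A string with no self-crossing has at least two overcrossings and at
least two undercrossings.
\item Let $X$ be a disk containing $j$ crossings whose boundary meets $D$ in
four points. Suppose two of the strands leaving $X$ run to the tangle circle
without returning to $X$, either both with only overcrossings or both with only
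undercrossings. Replace $D\cap X$ by two disjoint arcs joining these two
strands to the other two. The result is a diagram of a member of $\E$ with
$n-j$ crossings.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vertical strip from the string up to $\partial B$ is a disk. The other
strings pierce it once for each undercrossing. If it is not pierced, $\T$ is
split. If it is pierced once, the frontier of its neighborhood is a Conway
disk which cuts off a clasp. This 2-string tangle is rational. It is not a
product, since one of its strings has both ends on $\partial B$. This
contradicts Proposition~\ref{prop:conway}. For overcrossings, use the strip
below the string.

(2) Say the two strands have only overcrossings. A free isotopy slides their
endpoints over the upper hemisphere until the strands rise vertically from
$X$. The frontier of the solid cylinder which runs from just below $X$ up to
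$\partial B$ is then a Conway disk. The new diagram represents the result of
replacing the tangle in this cylinder by a product. Apply
Proposition~\ref{prop:conway}.
\end{proof}

\begin{defn}
A diagram is \emph{reduced} if the following hold.
\begin{itemize}
\item[(R1)] No circle which meets it in two points encloses a crossing.
\item[(R2)] Every properly embedded arc which meets it in at most two points
cuts off a disk containing at most two endpoints and no crossings.
\item[(R3)] Every bigon face is alternating.
\end{itemize}
\end{defn}

\begin{lemma}\label{lem:reduce}
If a diagram $D$ of a member of $\E$ is not reduced, then some member of $\E$
has a diagram $D'$ with fewer crossings. If only one crossing is lost, then the
strings of $D'$ pair the endpoints as those of $D$ do, up to an interchange of
two adjacent endpoints.
\end{lemma}

\begin{proof}
If (R3) fails, a Reidemeister move removes two crossings. If (R1) fails, the
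circle encloses an unknotted arc, which we redraw without crossings.

Suppose (R2) fails for an arc meeting $D$ in $p$ points. Let $q\le3$ be the
smaller number of endpoints on one side, so that $p\equiv q\pmod2$.
Lemma~\ref{lem:cover} excludes $(p,q)=(0,2)$ and $(1,3)$, and $(0,0)$ cuts off
nothing. In the cases $(1,1)$ and $(2,0)$ we again have an unknotted arc to
redraw. In the case $(2,2)$ we apply Lemma~\ref{lem:tools}(2). If only one
crossing is removed here, it is a kink or a crossing between the strands at two
adjacent endpoints.
\end{proof}

Now let $D$ be a reduced diagram of a member of $\E$, with $n$ crossings. It is
connected, since the tangle is not split. So six distinct \emph{outer} faces
meet the tangle circle, and by Euler's formula there are $n-2$ other faces,
which we call \emph{inner}. A \emph{leg} is an edge which meets the tangle
circle. A \emph{ring edge} is an edge between an outer face and an inner face.

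\begin{lemma}\label{lem:ring}
The ring edges form a simple closed curve, the \emph{ring}. It passes through
six \emph{leg crossings}, each with one leg and one edge pointing inward. It
also passes through $k\ge1$ \emph{corners}, each with two edges pointing
inward. No inner face has two ring edges.
\end{lemma}

\begin{proof}
An edge which is not a leg has a crossing at each end. By (R2), then, such an
edge cannot have outer faces on both sides, and no inner face has two ring
edges. Next, two opposite quadrants at a crossing cannot both be outer. If they
were, an arc through them could be pushed off the crossing to either side, and
one of the two choices would violate (R2).

So a crossing has no outer quadrant, or one (a corner), or two adjacent ones
with a leg between them (a leg crossing). It follows that the union of the
closed inner faces is a surface bounded by the ring edges. This surface and its
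complement are connected, so it is a disk. If there were no corner, the ring
would be a closed component of the tangle.
\end{proof}

Call the crossings inside the ring \emph{interior}, and let $m$ be their
number. Call an inner face \emph{central} if it has no ring edge. There are
$6+k$ ring edges, so
\begin{equation}\label{eq:count}
n=6+k+m,\qquad \#\{\text{central faces}\}=(n-2)-(6+k)=m-2 .
\end{equation}
Inside the ring the diagram consists of $3+k$ arcs, which we call
\emph{chords}. At a leg crossing the leg continues as a chord. At a corner each
of the two ring edges continues as a chord. A chord is \emph{complete} if both
its ends are leg crossings. Together with its legs it is then a whole string.

\begin{lemma}\label{lem:chords}
\begin{enumerate}
\item A simple closed curve made of pieces of chords encloses a central face.
If a chord crosses itself, then $m\ge4$.
\item At least $3-k$ chords are complete. A complete chord with no
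self-crossing passes through at least two interior crossings.
\item Let $a$ be a complete chord with no self-crossing, whose legs are
adjacent. Let $U_a$ be the disk between $a$ and the path in the ring which
joins its ends and has no other leg crossing. Suppose $a$ passes through $e$
interior crossings and $i$ crossings lie in the interior of $U_a$. Then $e$ is
even, and $U_a$ contains exactly $e/2+i$ central faces.
\item A crossingless chord from a corner to a leg crossing bounds a bigon with
a ring edge. We call this bigon a \emph{clasp}. A corner belongs to at most one
clasp.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The enclosed faces have no ring edges. A chord which crosses itself
contains a simple loop, and by (R1) some strand passes through the loop. So the
loop encloses at least two central faces, and $m\geq4$ by \eqref{eq:count}.

(2) Only $2k$ ends of chords lie at corners. The second statement is
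Lemma~\ref{lem:tools}(1).

(3) Say the path has $t$ corners. The other chords meet $U_a$ in $t+e/2$ arcs,
which cut it into $1+t+e/2+i$ faces. Exactly $t+1$ of these have a ring edge.

(4) One of the two faces along the chord has a ring edge at the corner, and
also a ring edge at the leg crossing. These must be the same edge. If a corner
belonged to two clasps, the face between its chords would have two ring edges.
\end{proof}

\begin{thm}\label{thm:free}
Every diagram of a member of $\E$ has at least 10 crossings. In particular, if
a solution tangle can be freely isotoped to have at most 9 crossings, then it
is the PJH tangle.
\end{thm}

\begin{proof}
Among all diagrams of members of $\E$, take one with the fewest crossings. It
is reduced by Lemma~\ref{lem:reduce}. By \eqref{eq:count}, $m\ge2$. So if
$n\le9$, then $k=1$, $m=2$, and there is no central face. By
Lemma~\ref{lem:chords}(1),(2) there are two complete chords, and each passes
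through both interior crossings. Thus they cross each other twice and enclose a
central face, a contradiction.
\end{proof}

\section{An exotic solution has at least 12 crossings}

In this section the endpoints of a solution tangle are fixed in normal form.

\begin{thm}\label{thm:fixed}
If a solution tangle has a diagram with at most 11 crossings, then it is the
PJH tangle.
\end{thm}

We first show that a counterexample must be a reduced diagram with exactly 11
crossings. We then find that there are at most eight possible projections, and
rule these out.

\subsection{Diagrams with ten crossings}

\begin{lemma}\label{lem:bigon}
Let $D$ be a reduced diagram of a member of $\E$ with at most 11 crossings.
Consider a bigon face whose two crossings are interior. At most two of the four
other edges at these crossings end at leg crossings.
\end{lemma}

\begin{proof}
If three do, then two of the three legs both pass over the ring or both pass
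under it. Lemma~\ref{lem:tools}(2) then removes two crossings, contrary to
Theorem~\ref{thm:free}.
\end{proof}

\begin{lemma}\label{lem:ten}
In a diagram of a member of $\E$ with 10 crossings, some string joins two
opposite endpoints.
\end{lemma}

\begin{proof}
The diagram is reduced, $(k,m)$ is $(2,2)$ or $(1,3)$, and no chord crosses
itself. If a complete chord passes through exactly two interior crossings, then
an even number of legs lie on each side of it. So its own legs are adjacent or
opposite.

If $(k,m)=(2,2)$, there is such a chord. There is no central face, so by
Lemma~\ref{lem:chords}(3) its legs are opposite.

If $(k,m)=(1,3)$, there are two complete chords $a,c$ and one central face.
Each of $a,c$ passes through at least two of the three interior crossings, so
they cross each other. If they cross three times, they enclose two central
faces. Suppose they cross twice. The third crossing is not on the closed curve
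they form, since a strand entering that curve must leave it. So they bound a
bigon, and it violates Lemma~\ref{lem:bigon}. Hence they cross once. Then $a$
passes through exactly two interior crossings and has a leg of $c$ on each
side. So the legs of $a$ are opposite.
\end{proof}

For the rest of the section, suppose $D$ is a diagram of an exotic solution
with at most 11 crossings. By section 1 it has the following properties.
\begin{itemize}
\item[(P1)] Each string joins adjacent endpoints.
\item[(P2)] Any two components of $L$ have odd linking number. In particular
any two strings cross each other at least twice.
\item[(P3)] The components of $L_1,L_2,L_3$ are unknotted.
\end{itemize}
These properties are preserved when $D$ is rotated or reflected, so we may
number the endpoints $1,\dots,6$ in any cyclic order.

\begin{lemma}\label{lem:eleven}
The diagram $D$ is reduced and has 11 crossings. Every triangular face whose
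vertices are two leg crossings and an interior crossing is alternating.
\end{lemma}

\begin{proof}
By (P1), no string joins opposite endpoints, and this remains true after two
adjacent endpoints are interchanged. So the first statement follows from
Theorem~\ref{thm:free} and Lemmas~\ref{lem:reduce} and~\ref{lem:ten}. If the
triangle is not alternating, a third Reidemeister move takes its interior
crossing outside the ring. A half twist of two adjacent endpoints then removes
that crossing, and we contradict Lemma~\ref{lem:ten}.
\end{proof}

\subsection{The possible projections}

By \eqref{eq:count}, $(k,m)$ is $(1,4)$, $(2,3)$ or $(3,2)$.

Let $v_j$ be the leg crossing at endpoint $j$. If $v_j$ lies in a clasp, let
$w_j$ be the corner of that clasp, and say there is a \emph{clasp at $j$}. We
say that a chord \emph{ends at $j$} if it ends at $v_j$ and there is no clasp
at $j$, or if it is the other chord at $w_j$. Two strands pass through a clasp
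at $j$. The one coming from endpoint $j$ meets $v_j,w_j$ and then follows the
ring. The one coming from the chord meets $w_j,v_j$ and then follows the ring
in the opposite direction.

\subsection*{Case 1: $(k,m)=(1,4)$}
One string contains the whole ring. The other two consist of complete chords
$a,c$ and their legs. By (P2), $a$ and $c$ cross at least twice. Let $b$ be the
union of the two chords at the corner, pushed slightly off the ring there. It
is an arc joining adjacent leg crossings. By (P1) it crosses each of $a,c$ an
even number of times.

If $b$ missed $a\cup c$, the face between them would have two ring edges. So
$b$ crosses $a$, say, twice, and all four interior crossings are accounted
for. The arc $b$ does not enter $U_c$, so $a$ and $c$ bound a bigon. By
Lemma~\ref{lem:bigon}, $b$ crosses $a$ once on each side of this bigon. But
then $b$ separates the legs of $a$ from the legs of $c$, and its own legs are
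not adjacent. So this case does not occur.

\subsection*{Case 2: $(k,m)=(2,3)$}
There is one central face, and no chord crosses itself. Let $a$ be a complete
chord. By Lemma~\ref{lem:chords}(2),(3), $a$ passes through exactly two
interior crossings, the central face lies in $U_a$, and no crossing lies in the
interior of $U_a$. The same would hold for a second complete chord. That chord
would therefore cross $a$ twice, contrary to Lemma~\ref{lem:bigon}.

So the other four chords are not complete. They have four ends at corners, and
hence each joins a corner to a leg crossing. Number the legs of $a$ as $1,2$,
so that the other strings join $3$ to $4$ and $5$ to $6$. Let $x_1,x_2$ be the
interior crossings on $a$, in order from $v_1$, and let $y$ be the third
interior crossing. Both chords at a corner in $U_a$ must cross $a$, so $U_a$
has at most one corner.

\smallskip\noindent
{\bf Subcase 2a.} \emph{$U_a$ has no corner.}
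Then $a$ bounds a bigon with a chord $\beta$. By Lemma~\ref{lem:bigon}, $\beta$
crosses a chord $\gamma$ at $y$, between the bigon and the leg crossing at
which $\beta$ ends. The remaining two chords are crossingless, so both corners
lie in clasps. The ends of $\beta$ and $\gamma$ interleave. After a reflection,
$\beta$ ends at $4,6$ and $\gamma$ ends at $3,5$. The bigon lies on the half of
$\beta$ which ends at $6$, since $a$ does not cross $\gamma$. So there is a
clasp at $6$, and the other clasp is at $j=3$ or $5$.

The chord $\beta$ belongs to the string which ends at $4$. By (P2) the string
from $5$ to $6$ must also cross the string containing $a$, and it can do so
only at $v_1$ and $v_2$. This determines the projection for each $j$. We call
it $\mathrm{A}_j$.

\smallskip\noindent
{\bf Subcase 2b.} \emph{$U_a$ has one corner, $w$.}
The two chords at $w$ cross $a$ at $x_1$ and $x_2$. The two chords at the other
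corner are not both crossingless, by Lemma~\ref{lem:chords}(4). They do not
cross each other, since that would give a second central face. So one of them,
$\gamma$, crosses a chord from $w$ at $y$, and the other forms a clasp. After a
reflection, $\gamma$ crosses the chord through $x_2$. Then that chord ends at
$4$, the chord through $x_1$ ends at $6$, and $\gamma$ ends at $3,5$. The clasp
is at $j=3$ or $5$. For each $j$, (P1) determines the projection. We call it
$\mathrm{B}_j$.

\subsection*{Case 3: $(k,m)=(3,2)$}
There is no central face. By Lemma~\ref{lem:chords}, no chord crosses itself,
no two chords cross twice, and no chord is complete. So each of the six chords
joins a corner to a leg crossing, and each string contains exactly one of the
three arcs into which the corners divide the ring. The two interior crossings
involve four chords or three.

Suppose they involve four. Then there are two disjoint crossing pairs, two
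clasps, and a corner $w$ which is in no clasp. The face between the two pairs
meets the ring in two places but has only one ring edge. So one of these places
is the quadrant between the chords at $w$. With $w$ between $6$ and $1$, the
chords have ends $(w,2)$, $(1,3)$, $(4,6)$, $(5,w)$. The string which starts at
$5$ runs to $w$, follows the ring toward $1$, and reaches a clasp at $1$ or
$3$. It therefore ends at $1$ or $3$, contrary to (P1).

So one chord crosses two others, and there are three clasps. We may assume the
chord with ends $(1,4)$ crosses the chord $(2,6)$ at $x$ and the chord $(3,5)$
at $y$. Each of these has a clasp at exactly one end. By symmetry the clasps
are at $1$, $2$, and $j=3$ or $5$. The arc of the ring from $w_1$ to $w_2$
belongs to a string with one end in $\{1,4\}$ and the other in $\{2,6\}$. By
(P1) these ends are $1,2$ or $6,1$, and either choice determines the rest of
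the projection. We call the two results $\mathrm{C}_j$ and $\mathrm{D}_j$
respectively.

\subsection{Ruling out the eight projections}

We record a string by listing its crossings in order. We use two elementary
facts about signs. The two crossings of a bigon face have the same sign exactly
when the bigon is alternating. The three crossings of an alternating triangular
face have the same sign if its sides are oriented cyclically.

In $\mathrm{D}_3$ the string from $4$ to $5$ is
\[
v_4\,y\,x\,w_1\,v_1\,v_6\,v_5\,v_4\,v_3\,w_3\,y\,v_5 .
\]
Its self-crossings occur in the order $v_4\,y\,v_5\,v_4\,y\,v_5$. The triangle
$v_4v_5y$ is alternating by Lemma~\ref{lem:eleven}. So this string closes to a
trefoil, contrary to (P3).

In $\mathrm{D}_5$ the strings from $2$ to $3$ and from $4$ to $5$ are
\[
v_2\,w_2\,v_3\,v_4\,v_5\,w_5\,y\,v_3
\qquad\text{and}\qquad
v_4\,y\,x\,w_1\,v_1\,v_6\,w_5\,v_5 .
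\]
They cross each other at $v_4,y,v_5,w_5$. The triangle $v_3v_4y$ shows that
$v_4$ and $y$ have the same sign, and the clasp shows the same for $v_5$ and
$w_5$. So the linking number is even, contrary to (P2).

The remaining six projections are listed below. Crossings with the string from
$1$ to $2$ are in brackets.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
 & \text{string from $3$ to $4$} & \text{string from $5$ to $6$}\\ \hline
\mathrm{A}_3 & v_3\,w_3\,v_4\,v_5\,v_6\,w_6\,[x_1\,x_2]\,y\,v_4
             & v_5\,y\,w_3\,v_3\,[v_2\,v_1]\,w_6\,v_6\\
\mathrm{B}_3 & v_3\,w_3\,v_4\,v_5\,v_6\,[v_1]\,w\,[x_2]\,y\,v_4
             & v_5\,y\,w_3\,v_3\,[v_2]\,w\,[x_1]\,v_6\\
\mathrm{C}_3 & v_3\,w_3\,v_4\,v_5\,v_6\,[v_1\,w_1]\,x\,y\,v_4
             & v_5\,y\,w_3\,v_3\,[v_2\,w_2]\,x\,v_6\\ \hline
\mathrm{A}_5 & v_3\,y\,w_5\,v_5\,v_6\,w_6\,[x_1\,x_2]\,y\,v_4
             & v_5\,w_5\,v_4\,v_3\,[v_2\,v_1]\,w_6\,v_6\\
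\mathrm{B}_5 & v_3\,y\,w_5\,v_5\,v_6\,[v_1]\,w\,[x_2]\,y\,v_4
             & v_5\,w_5\,v_4\,v_3\,[v_2]\,w\,[x_1]\,v_6\\
\mathrm{C}_5 & v_3\,y\,w_5\,v_5\,v_6\,[v_1\,w_1]\,x\,y\,v_4
             & v_5\,w_5\,v_4\,v_3\,[v_2\,w_2]\,x\,v_6
\end{array}
\]
Delete the string from $1$ to $2$, and join $4$ to $5$ and $6$ to $3$ outside
the diagram. The resulting knot is a component of one of the $L_i$, so it is
trivial by (P3). Write $z$ for $w_6$, $w$ or $x$, as appropriate. The knot is
then given by one of two cyclic sequences, according as $j=3$ or $5$:
\begin{align*}
K_3&:\quad v_3\,w_3\,v_4\,v_5\,v_6\,z\,y\,v_4\,v_5\,y\,w_3\,v_3\,z\,v_6,\\
K_5&:\quad v_3\,y\,w_5\,v_5\,v_6\,z\,y\,v_4\,v_5\,w_5\,v_4\,v_3\,z\,v_6.
\end{align*}

Let $\sigma$ be the common sign of $v_j$ and $w_j$. Let $\tau$ be the common
sign of the crossings of the triangle $v_4v_5y$ if $j=3$, or $v_3v_4y$ if
$j=5$. Let $\rho\in\{-1,0,1\}$ be half the sum of the signs of $v_6$ and $z$.
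We compute the coefficient $a_2$ of the Conway polynomial from the relation
$a_2(K_+)-a_2(K_-)=\lk(K_0)$. First change $v_j$ and cancel it with $w_j$. Then
change $v_6$ if $\rho\neq0$, and cancel it with $z$.

For $K_3$, the two components obtained by smoothing $v_3$ cross at $v_6$ and
$z$, so they have linking number $\rho$. After the first cancellation, the two
components obtained by smoothing $v_6$ cross at $v_4$ and $v_5$, so they have
linking number $\tau$. What finally remains is the alternating diagram
$v_4\,v_5\,y\,v_4\,v_5\,y$ of a trefoil. Hence
\[
a_2(K_3)=1+\rho(\sigma+\tau).
\]

For $K_5$, the components obtained by smoothing $v_5$ cross at $v_6,z,y,v_4$,
so they have linking number $\rho+\tau$. After the first cancellation, the
components obtained by smoothing $v_6$ cross at $v_3$ and $y$, so they have
linking number $\tau$. What finally remains is the diagram
$v_3\,y\,y\,v_4\,v_4\,v_3$ of the unknot. Hence
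\[
a_2(K_5)=\sigma\tau+\rho(\sigma+\tau).
\]

Both numbers are odd, so neither knot is trivial. This contradiction proves
Theorem~\ref{thm:fixed}.\qed

\end{document}
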